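\documentclass[english]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calf}{\mathcal{F}}

\begin{document}

\title[Reay's conjecture for triple intersections]{Reay's conjecture is asymptotically true for triple intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(d,r,k)$ be the least $n$ such that any $n$ points in $\R^d$ can be split into $r$ parts so that the convex hulls of every $k$ parts have a common point. Tverberg's theorem gives $T(d,r,k)\le (d+1)(r-1)+1$, and Reay conjectured in 1979 that equality always holds. For fixed $d$ and $k$ and large $r$, the known general lower bound has about $(1-\frac1k)d+1$ points per part. We prove that Reay's value is asymptotically correct in every dimension and for every $k\ge3$: namely $T(d,r,k)=(d+1)r-O_d(r^{1-c})$, where $c=c(d)>0$. We also show that random points behave differently. If $2\le k<d$ and $k$ does not divide $d$, then the number of points per part needed for random points on a sphere tends to $d+1-\lfloor d/k\rfloor$.
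\end{abstract}

\maketitle

\section{Introduction}

By Radon's theorem, $d+2$ points in $\R^d$ can always be split into two sets with intersecting convex hulls. Tverberg \cite{T} found the right number of points for an arbitrary number of sets. Put $T(d,r)=(d+1)(r-1)+1$.

\begin{thm}[Tverberg]\label{thm:tverberg}
Every list of at least $T(d,r)$ points in $\R^d$ can be partitioned into $r$ parts whose convex hulls have a common point.
\end{thm}

The number $T(d,r)$ cannot be lowered, and a generic set of points already shows this. Reay \cite{Re} asked whether anything is saved if the parts are only required to meet $k$ at a time. We say that some finite sets \emph{meet} if their convex hulls have a common point. For $2\le k\le r$, let $T(d,r,k)$ be the least $n$ such that every list of $n$ points in $\R^d$ has a partition into $r$ parts, every $k$ of which meet. This number is non-decreasing in $k$, and $T(d,r,r)=T(d,r)$. Reay predicted that nothing is saved.

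\begin{conjecture}[Reay]\label{conj:reay}
$T(d,r,k)=T(d,r)$ whenever $2\le k\le r$.
\end{conjecture}

For $k\ge d+1$ this follows from Helly's theorem, and Reay proved it in the plane. Perles and Sigron \cite{PS} proved it for $k\ge\lfloor\frac{d+3}{2}\rfloor$, for $d<\frac{rk}{r-k}-1$, and for the two triples $(d,r,k)=(3,4,2)$ and $(5,3,2)$. They expected it to be false in general. Asada et al.\ \cite{A} used points in strong general position to obtain the bound
\begin{equation}\label{eq:old}
T(d,r,k)\ \ge\ r\Bigl(\frac{k-1}{k}\,d+1\Bigr),
\end{equation}
which extends a bound of Ziegler for $k=2$. The problem is surveyed in \cite[\S4.3]{BS} and \cite[\S6.2]{BK}.

When $k$ is at most $d/2$, these results do not determine even the leading term of $T(d,r,k)$ as $r\to\infty$. For triple intersections, for instance, they place the number of points per part between about $\frac23d$ and $d+1$. Our main result closes this gap for all $d$ and all $k\ge3$, in favor of Reay. Throughout the paper,
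\[
q=q(d)=1+d+d^2+\cdots+d^{d-1}.
\]

\begin{thm}\label{thm:main}
For every $d\ge1$ there is a constant $C_d$ such that, for all $3\le k\le r$,
\[
T(d,r)-C_d\,r^{1-1/q}\ \le\ T(d,r,k)\ \le\ T(d,r).
\]
In particular, $\lim_{r\to\infty}T(d,r,k)/r=d+1$ for every $d\ge1$ and every $k\ge3$.
\end{thm}

So it takes asymptotically as many points to make every three parts meet as to make all of them meet. The reason is that, in a suitable point set, simplices of dimension less than $d$ can rarely meet in triples. Call a set \emph{small} if it is nonempty and has at most $d$ points. A set in $\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent.

\begin{thm}\label{thm:set}
For all $d,n\ge1$ there is a set $X$ of $n$ points in general position in $\R^d$ with the following property. If $\calf$ is a family of pairwise disjoint small subsets of $X$, every three of which meet, then
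\[
|\calf|\le c_d\,n^{1-1/q},\qquad\text{where } c_d=d^2\,2^{q-1}\,2^{2^{d-1}}.
\]
\end{thm}

The word ``three'' cannot be replaced here by ``two''. Gehrunger \cite{G} recently proved that any $n$ points in general position in the plane span $\Omega(n)$ pairwise crossing segments.

In contrast with Tverberg's theorem, the lower bound in Theorem~\ref{thm:main} cannot be obtained from typical point sets. For random points, it is \eqref{eq:old} that gives the right answer, up to rounding.

\begin{thm}\label{thm:random}
Fix $2\le k<d$, and choose $n$ independent uniform points on the unit sphere of $\R^d$. Let $\rho$ be the largest number of parts in a partition of these points in which every $k$ parts meet. With probability tending to $1$ as $n\to\infty$,
\[
\frac{(1-o(1))\,n}{d+1-\lfloor (d-1)/k\rfloor}\ \le\ \rho\ \le\ \frac{n}{d+1-\lfloor d/k\rfloor}+k-1 .
\]
The two bounds agree asymptotically whenever $k$ does not divide $d$.
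\end{thm}

We stress that Theorem~\ref{thm:main} is an asymptotic statement. It does not decide the exact equality in Conjecture~\ref{conj:reay}, and it does not cover $k=2$.

The examples of Perles and Sigron lie on $d+1$ concurrent rays, and their hulls are separated by comparing heights along these rays. We borrow the comparison of heights, but apply it to many parallel lines at $d$ different scales. Replacing points repeatedly by tiny configurations is a familiar device (see \cite{ES,H}), as is the use of exponentially spaced points (see \cite{BMN}). The combinatorial input is de Bruijn's extension of the Erd\H os--Szekeres theorem on monotone subsequences. The proof of Theorem~\ref{thm:random} uses the edge-coloring theorem of Pippenger and Spencer. Other questions on partitions of random points are studied in \cite{DH} and, in connection with Reay's conjecture, in \cite{W}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:set}}

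We build $X$ in $d$ steps, starting from a single point. In each step every point is replaced by a tiny, almost collinear row of points, and all the rows of one step have the same direction. A small set can branch in at most $d-1$ of the steps. We shall see that, in a family that meets in triples, only few members can pass through a given step without branching.

\subsection{Simplices with vertices on parallel lines}

The first proposition is due to de Bruijn (see \cite{Kr}). We include its short proof.

\begin{prop}\label{prop:debruijn}
Suppose we are given more than $2^{2^{s-1}}$ vectors in $\R^s$, no two of which agree in any coordinate. Then there are three of them, $a$, $b$ and $c$, such that $b_i$ lies strictly between $a_i$ and $c_i$ for $i=1,\ldots,s$.
\end{prop}

\begin{proof}
Order the vectors by their first coordinate. Every sequence of $m^2+1$ distinct numbers has a monotone subsequence of length $m+1$ \cite{ES}. Apply this to the coordinates $2,\ldots,s$ in turn. We are left with $2^{2^0}+1=3$ vectors, which are monotone in every coordinate.
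\end{proof}

\begin{prop}\label{prop:three}
Let $z_1,\ldots,z_s,u\in\R^d$, and assume that $z_2-z_1,\ldots,z_s-z_1,u$ are linearly independent. For $a\in\mathbb Z^s$ put
\[
S(a)=\{z_i+2^{a_i}u:\ 1\le i\le s\}.
\]
If $a,b,c\in\mathbb Z^s$ and $b_i$ lies strictly between $a_i$ and $c_i$ for every $i$, then $S(a)$, $S(b)$ and $S(c)$ do not meet.
\end{prop}

\begin{proof}
By linear independence, a point has at most one representation of the form $\sum_i\lambda_iz_i+\tau u$ with $\sum_i\lambda_i=1$. A point common to the three convex hulls would therefore have the same convex coefficients $\lambda_1,\ldots,\lambda_s$ in all three, and
\[
\tau=\sum_i\lambda_i2^{a_i}=\sum_i\lambda_i2^{b_i}=\sum_i\lambda_i2^{c_i}.
\]
Hence $\sum_i\lambda_i\,(2^{a_i}+2^{c_i}-2^{b_i+1})=0$. But $b_i+1\le\max\{a_i,c_i\}$, so every expression in parentheses is positive. This is a contradiction.
\end{proof}

\subsection{One step of the construction}

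Put $R=2^{2^{d-1}}$. Given a map $\pi:Y'\to Y$, a \emph{lift} of a set $Z\subseteq Y$ is a subset of $Y'$ that $\pi$ maps bijectively onto $Z$.

\begin{prop}\label{prop:step}
Let $Y\subset\R^d$ be a finite nonempty set in general position, and let $K\ge1$ be an integer. There are a set $Y'\subset\R^d$ in general position and a map $\pi:Y'\to Y$, all of whose fibers have exactly $K$ points, with the following properties.
\begin{enumerate}
\item If three subsets $A,B,C$ of $Y'$ meet, then $\pi(A),\pi(B),\pi(C)$ meet.
\item Let $Z\subseteq Y$ be small. A family of pairwise disjoint lifts of $Z$, every three of which meet, has at most $R$ members.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following consequence of compactness twice. If three compact sets have no common point, then for all sufficiently small $\varepsilon>0$ their closed $\varepsilon$-neighborhoods have no common point either. Note also that if every point of a finite set is replaced by points at distance at most $\varepsilon$ from it, then the new convex hull lies in the closed $\varepsilon$-neighborhood of the old one.

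Fix $\varepsilon>0$ that has this property for the convex hulls of every triple of subsets of $Y$ that do not meet. Each small subset of $Y$ is affinely independent and spans a flat of dimension less than $d$. Choose a vector $u\ne0$ that is parallel to none of these finitely many flats, and scale it so that $2^K\|u\|\le\varepsilon/2$.

Let $Z=\{z_1,\ldots,z_s\}\subseteq Y$ be small. Let $a,b,c\in\{1,\ldots,K\}^s$, with $b_i$ strictly between $a_i$ and $c_i$ for every $i$. By Proposition~\ref{prop:three}, the sets $S(a),S(b),S(c)$ do not meet. There are finitely many such choices of $Z,a,b,c$. So there is $\varepsilon'$ with $0<\varepsilon'\le\varepsilon/2$ such that none of these triples meets after its points are moved by at most $\varepsilon'$.

For $y\in Y$ and $1\le i\le K$ choose a point $y^{(i)}$ within distance $\varepsilon'$ of $y+2^iu$, in such a way that the chosen points are distinct and in general position. Let $Y'$ be the set of these points, and put $\pi(y^{(i)})=y$.

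Since $\|y^{(i)}-y\|\le\varepsilon$, property (1) follows from the choice of $\varepsilon$. For (2), let $Z=\{z_1,\ldots,z_s\}$, where $s\le d$. A lift of $Z$ has the form $\{z_1^{(a_1)},\ldots,z_s^{(a_s)}\}$ for a vector $a\in\{1,\ldots,K\}^s$, and the vectors of two disjoint lifts differ in every coordinate. Among more than $R$ pairwise disjoint lifts, Proposition~\ref{prop:debruijn} finds three whose vectors $a,b,c$ are as in the preceding paragraph. By the choice of $\varepsilon'$, these three lifts do not meet.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:set}}

Let $t=\lceil n^{1/q}\rceil$, and define
\[
n_0=1,\qquad n_j=t\,n_{j-1}^{\,d}\quad(1\le j\le d).
\]
Then $n_{j-1}$ divides $n_j$, and $n_d=t^q\ge n$. Let $X_0$ be a single point. For $j=1,\ldots,d$, obtain $X_j$ from $X_{j-1}$ by Proposition~\ref{prop:step}, with $K=n_j/n_{j-1}$. Thus $|X_j|=n_j$. Composing the maps of the successive steps gives maps $\pi_j:X_d\to X_j$ for $0\le j\le d$, where $\pi_d$ is the identity. Every fiber of $\pi_j$ has $n_d/n_j$ points. By property (1), if three subsets of $X_d$ meet, then so do their images under $\pi_j$.

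Let $\calf$ be a family of pairwise disjoint small subsets of $X_d$, every three of which meet. For $A\in\calf$ we have
\[
1=|\pi_0(A)|\le|\pi_1(A)|\le\cdots\le|\pi_d(A)|\le d .
\]
These are $d+1$ integers between $1$ and $d$. Hence $|\pi_j(A)|=|\pi_{j-1}(A)|$ for some $j\in\{1,\ldots,d\}$, which means that $\pi_j(A)$ is a lift of $\pi_{j-1}(A)$. For $1\le j\le d$ and a small set $Z\subseteq X_{j-1}$, put
\[
\calf(j,Z)=\{A\in\calf:\ \pi_j(A)\text{ is a lift of }Z\}.
\]
We have just seen that these classes cover $\calf$.

\begin{prop}\label{prop:class}
$|\calf(j,Z)|\le dR\,n_d/n_j$.
\end{prop}

\begin{proof}
Choose a maximal subfamily $A_1,\ldots,A_m$ of $\calf(j,Z)$ for which the images $\pi_j(A_1),\ldots,\pi_j(A_m)$ are pairwise disjoint. These images are lifts of $Z$, and every three of them meet. By property (2), $m\le R$. So their union $U$ has at most $dR$ points.

By maximality, every $A\in\calf(j,Z)$ contains a point of $\pi_j^{-1}(U)$. This set has at most $dR\,n_d/n_j$ points, and the members of $\calf$ are pairwise disjoint.
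\end{proof}

Every small subset of $X_{j-1}$ is the set of entries of some $d$-tuple, so there are at most $n_{j-1}^{\,d}$ of them. Therefore
\[
|\calf|\ \le\ \sum_{j=1}^{d}n_{j-1}^{\,d}\cdot\frac{dR\,n_d}{n_j}\ =\ \frac{d^2R\,n_d}{t}\ =\ d^2R\,t^{q-1}.
\]
Since $t\le2n^{1/q}$, the right-hand side is at most $c_d\,n^{1-1/q}$. Any $n$-point subset $X$ of $X_d$ now has the required property. This proves Theorem~\ref{thm:set}.

\subsection{Completion of the proof of Theorem \ref{thm:main}}

The upper bound is Theorem~\ref{thm:tverberg}. By monotonicity in $k$, it is enough to prove the lower bound for $k=3$.

Let $n=T(d,r,3)$, so that $n\le T(d,r)\le(d+1)r$, and let $X$ be the $n$-point set of Theorem~\ref{thm:set}. By the definition of $n$, the set $X$ has a partition into $r$ parts, every three of which meet. In particular, no part is empty. At most $c_d\,n^{1-1/q}$ of the parts are small, and each of the others has at least $d+1$ points. Hence
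\[
n\ \ge\ (d+1)r-d\,c_d\,n^{1-1/q}\ \ge\ T(d,r)-d(d+1)\,c_d\,r^{1-1/q}.
\]
This proves Theorem~\ref{thm:main}, with $C_d=d(d+1)c_d$.

\section{Proof of Theorem \ref{thm:random}}

Let $S$ be the unit sphere of $\R^d$. Random points are always independent and uniform on $S$. In this section the positive constants $c$, $C$ and all implied constants depend only on $d$ and $k$.

\subsection{An upper bound for $\rho$}

Put $m=d-\lfloor d/k\rfloor$. Then $m\ge2$ and $k(d+1-m)\ge d+1$.

\begin{prop}\label{prop:generic}
Almost surely, $k$ sets $A_1,\ldots,A_k$, each consisting of $m$ random points, do not meet.
\end{prop}

\begin{proof}
A common point would give a nonzero solution of the linear system
\begin{equation}\label{eq:system}
\sum_{x\in A_1}\lambda_x(x,1)=\cdots=\sum_{x\in A_k}\lambda_x(x,1)
\end{equation}
in the $km$ unknowns $\lambda_x$. Since $k(d+1-m)\ge d+1$, any $k$ generic $m$-dimensional linear subspaces of $\R^{d+1}$ intersect only at the origin. We may choose such subspaces so that each contains a vector $(y,1)$ with $\|y\|<1$, because this is a nonempty open condition. As $m\ge2$, each of them then has a basis consisting of vectors $(x,1)$ with $x\in S$. For these points, \eqref{eq:system} has only the zero solution.

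It follows that some $km\times km$ minor of \eqref{eq:system} is a real-analytic function on the connected manifold $S^{km}$ that is not identically zero. Such a function is nonzero almost everywhere.
\end{proof}

If $n\ge km$, then any $k$ disjoint sets of at most $m$ of our points can be enlarged to disjoint sets of exactly $m$ points. So, almost surely, in any partition in which every $k$ parts meet, at most $k-1$ parts have at most $m$ points. Thus $n\ge(\rho-k+1)(m+1)$, which is the upper bound.

\subsection{Simplices that pass close to the center}

From now on put
\[
z=\Bigl\lfloor\frac{d-1}{k}\Bigr\rfloor,\qquad s=d+1-z,\qquad \eta=\frac1{2d}.
\]
Then $z\ge1$, $3\le s\le d$ and $kz<d$. The last inequality can be written as
\begin{equation}\label{eq:exponent}
\frac{s-1}{z}>k-1 .
\end{equation}

For a finite set $A\subset\R^d$, let $y_A$ be the point of $\aff A$ nearest to the origin. Call $A$ \emph{round} if it consists of $s$ affinely independent points and $\conv A$ contains all points of $\aff A$ within distance $\eta$ of $y_A$. Let $\delta>0$ be a sufficiently small parameter. Call $A$ \emph{central} if it is round and $\|y_A\|\le\delta$. Let $p$ be the probability that $s$ random points form a central set.

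\begin{prop}\label{prop:central}
We have $p\ge c\,\delta^z$. On the other hand, for any $s-1$ fixed points of $S$, the probability that a random point completes them to a central set is at most $C\delta^z$.
\end{prop}

\begin{proof}
Let $V$ be a linear subspace of dimension $s-1$, that is, of codimension $z$. For small $\varepsilon$, the points of $S$ within distance $\varepsilon$ of $V$ have measure $\Theta(\varepsilon^z)$. This remains true inside any cap of fixed radius centered at a point of $V\cap S$.

Suppose that $A=\{x_1,\ldots,x_s\}\subset S$ is central, and write $y_A=\sum_i\lambda_ix_i$ as a convex combination. The point $y_A$ is at distance at least $\eta$ from $\aff\{x_1,\ldots,x_{s-1}\}$, while $x_s$ is at distance at most $2$ from it. So $\lambda_s\ge\eta/2$, and $x_s$ lies within distance $2\delta/\eta$ of the linear span of $x_1,\ldots,x_{s-1}$. This proves the second assertion.

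For the first, let $v_1,\ldots,v_s\in S$ be the vertices of a regular simplex centered at the origin. Its inradius is $1/(s-1)>\eta$. By continuity there is $\alpha>0$ such that points $x_1,\ldots,x_s\in\R^d$ form a round set whenever $\|x_i-v_i\|\le\alpha$ for all $i$.

With probability bounded below by a positive constant, the random points $x_1,\ldots,x_{s-1}$ satisfy three conditions: they are within $\alpha$ of $v_1,\ldots,v_{s-1}$ respectively; they span an $(s-1)$-dimensional linear subspace $V$; and $V$ contains a unit vector $w$ within $\alpha/2$ of $v_s$. (Here we use $v_s=-v_1-\cdots-v_{s-1}$.) Given such points, with probability $\Omega(\delta^z)$ the point $x_s$ lies within $\alpha/2$ of $w$ and within $\delta$ of $V$.

In that case $A=\{x_1,\ldots,x_s\}$ is round. The orthogonal projection $x'$ of $x_s$ to $V$ is also within $\alpha/2$ of $w$, so $\{x_1,\ldots,x_{s-1},x'\}$ is round as well. The affine hull of this last set is $V$, and hence its convex hull contains the origin. Replacing $x'$ by $x_s$ in this convex combination shows that $\|y_A\|\le\delta$.
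\end{proof}

\begin{prop}\label{prop:conflict}
Let $A_1,\ldots,A_k$ be independent sets of $s$ random points, each conditioned to be central. The probability that they do not meet is at most $C\delta$.
\end{prop}

\begin{proof}
Let $N_i$ be the $z$-dimensional linear subspace orthogonal to $\aff A_i$, and let $P_i$ be the orthogonal projection to $N_i$. Then $\aff A_i=\{x:P_ix=y_{A_i}\}$. Being central is invariant under orthogonal maps, so the $N_i$ are independent and uniformly distributed. Choose a uniformly random orthonormal basis in each of them, and call the resulting vectors $g_1,\ldots,g_{kz}$. The set $\bigcap_i\aff A_i$ is defined by equations
\[
\langle g_j,x\rangle=\beta_j\quad(1\le j\le kz),\qquad\text{where }|\beta_j|\le\delta .
\]

Let $\sigma_j$ be the distance from $g_j$ to the span of the other $kz-1$ vectors. Suppose that $\sigma_j\ge d\delta/\eta$ for all $j$. Then the $g_j$ are linearly independent, and the dual basis $g_1^*,\ldots,g_{kz}^*$ of their span satisfies $\|g_j^*\|=1/\sigma_j$. The point $x=\sum_j\beta_jg_j^*$ solves the equations, and $\|x\|\le\eta$. Moreover, $\|x-y_{A_i}\|=\|x-P_ix\|\le\eta$. Since $A_i$ is round, $x\in\conv A_i$ for every $i$.

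It remains to show that $\Pr(\sigma_j<\varepsilon)=O(\varepsilon)$. Condition on all the vectors except $g_j$, and choose a unit vector $w$ orthogonal to all of them. This is possible because $kz<d$. The vector $g_j$ is uniform on the unit sphere of the orthogonal complement of the other $z-1$ vectors of its own basis. This complement contains $w$ and has dimension $d-z+1=s\ge3$. Hence
\[
\Pr(\sigma_j<\varepsilon)\le\Pr\bigl(|\langle g_j,w\rangle|<\varepsilon\bigr)=O(\varepsilon).\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:random}}

We use the theorem of Pippenger and Spencer \cite{PiS} in the following form, which is contained in the main theorem of Kahn \cite{Ka}. Fix $s$. If an $s$-uniform hypergraph has maximum degree at most $\Delta$, and any two of its edges share at most one vertex, then its edges can be partitioned into at most $(1+o(1))\Delta$ matchings, as $\Delta\to\infty$.

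Put
\[
\delta=\Bigl(\frac{\log n}{n^{s-1}}\Bigr)^{1/z},\qquad \Delta=\binom{n-1}{s-1}p .
\]
By Proposition~\ref{prop:central}, $\Delta=\Theta(\log n)$. Let $H$ be the hypergraph whose vertices are the $n$ random points and whose edges are the central sets among them. We estimate three quantities.

\begin{enumerate}
\item \emph{The number of pairs of edges that share at least two vertices.} By the second assertion of Proposition~\ref{prop:central}, its expectation is at most
\[
\binom ns p\cdot\sum_{j=2}^{s-1}\binom sj\,n^{s-j}\,C\delta^z=O(\log^2n).
\]

\item \emph{The sum $\sum_v|\deg v-\Delta|$.} Given the position of one of its points, an $s$-set is central with probability $p$, by rotational symmetry. So two $s$-sets that share exactly one point are central independently. Each degree thus has mean $\Delta$ and, by (1) and symmetry among the vertices, variance at most $\Delta+O(\log^2n/n)$. The expectation of the sum is therefore $O(n\sqrt{\log n})$.

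\item \emph{The number of $k$-tuples of pairwise disjoint edges that do not meet.} By Proposition~\ref{prop:conflict} and \eqref{eq:exponent}, its expectation is at most
\[
\Bigl(\binom ns p\Bigr)^kC\delta=O\bigl((n\log n)^k\delta\bigr)=o(n).
\]
\end{enumerate}

By Markov's inequality, with probability tending to $1$ all three quantities are $o(n\Delta)$. In that case $H$ has $(1+o(1))n\Delta/s$ edges, by (2). Delete one edge from each pair counted in (1) and from each $k$-tuple counted in (3). Then delete edges at vertices of degree greater than $\Delta$ until there are no such vertices. This last operation removes at most $n+\sum_v|\deg v-\Delta|$ edges, so altogether we have removed $o(n\Delta)$ edges.

The remaining hypergraph satisfies the hypotheses of the theorem quoted above. Hence it contains a matching of size $(1-o(1))n/s$. Every $k$ edges of this matching meet, because of the deletions made for (3). Adding all unused points to one of these edges gives the required partition. This proves the lower bound, and with it Theorem~\ref{thm:random}.

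\section{Conclusion}

We have shown that $T(d,r,k)$ and the Tverberg number $T(d,r)$ are asymptotically equal, as $r\to\infty$, for every $d$ and every $k\ge3$. For $k<d$, random points need fewer points per part, so this equality is due to special configurations.

The exponent $1-1/q$ and the constant $C_d$ are probably far from optimal. However, counting small parts cannot by itself give a bounded error term when $d\ge3$. To see this, fix $\ell\ge3$. By a theorem of P\'or \cite{Po}, every sufficiently long sequence in strong general position contains a subsequence of length $\ell d$ with the following property: whenever $2d+3$ of its terms are colored in order with the colors $1,2,3,1,2,3,\ldots$, the three color classes meet. Split this subsequence into its $\ell$ residue classes modulo $\ell$. Each class has $d$ points, and since $3d\ge2d+3$, every three classes meet. Meeting is preserved under limits, so the same conclusion holds for every sufficiently large point set. Thus the bound in Theorem~\ref{thm:set} must tend to infinity with $n$. A proof of exact equality would have to use the intersections between small and large parts as well.

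For pairwise intersections our construction gives no improvement. The cause lies in Proposition~\ref{prop:three}: two simplices $S(a)$ and $S(b)$ meet as soon as $a_i<b_i$ for one index and $a_j>b_j$ for another. Here Theorems~\ref{thm:tverberg} and \ref{thm:random} yield only
\[
\Bigl\lceil\frac d2\Bigr\rceil+1\ \le\ \liminf_{r\to\infty}\frac{T(d,r,2)}{r}\ \le\ \limsup_{r\to\infty}\frac{T(d,r,2)}{r}\ \le\ d+1\qquad(d\ge3),
\]
and it would be interesting to know where in this range the truth lies.

\end{document}
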